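\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite}
\usepackage[left=2.1cm, right=2.1cm, top=3cm]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\vp{\varphi}
\def\n{\boldsymbol{n}}
\def\uu{\boldsymbol{u}}
\def\d{{\rm d}}
\def\la{\langle}
\def\ra{\rangle}
\def\ddt{\frac{\d}{\d t}}
\def\dt{\partial_t}
\def\ov{\overline}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\DD{\mathcal{D}}
\def\uloc{{\rm uloc}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Global strong solutions to the Cahn--Hilliard--Darcy system]
{Global Strong Solutions to the Cahn--Hilliard--Darcy System\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


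\begin{abstract}
We prove that the three dimensional Cahn--Hilliard--Darcy system with logarithmic potential and mass source, in the form studied by Giorgini, Lam, Rocca and Schimperna, has a global strong solution for initial data of any size. This solution is bounded uniformly in time and is unique among weak solutions. Moreover, every weak solution is strong for positive times. The results also cover the Cahn--Hilliard--Hele-Shaw system with no-flux boundary conditions. They allow concentration dependent mobility and permeability, provided that an explicit contrast ratio, equal to $2$ for unit coefficients, is less than $31+8\sqrt{15}$. The main tool is a monotonicity formula for the dissipated energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain with outer unit normal $\n$. This paper concerns the Cahn--Hilliard--Darcy system
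\begin{equation}
\label{CHD}
\begin{cases}
\uu=-k(\vp)\,(\nabla q+\vp\nabla\mu),\\
\dive\uu=S(\vp),\\
\dt\vp+\dive(\vp\uu)=\dive(b(\vp)\nabla\mu)+S(\vp),\\
\mu=-\Delta\vp+\Psi'(\vp),
\end{cases}
\quad\text{in }\Omega\times(0,\infty),
\end{equation}
with $\vp(\cdot,0)=\vp_0$. The unknowns are the phase variable $\vp$, the chemical potential $\mu$, the velocity $\uu$ and the pressure $q$. The positive functions $b$ and $k$ are the mobility and the permeability divided by the viscosity. The free energy is
$$
E(\vp)=\int_\Omega\frac12|\nabla\vp|^2+\Psi(\vp)\,\d x,
$$
where $\Psi$ is the Flory--Huggins potential
\begin{equation}
\label{LOG}
\Psi(s)=F(s)-\frac{\theta_0}{2}s^2,\quad
F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big],\quad 0<\theta<\theta_0.
\end{equation}
We treat two settings. The first one comes from the modeling of tumor growth \cite{FLRS,GLRS}:
\begin{equation}
\label{bcD}
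S(s)=-ms+h(s),\qquad
\partial_{\n}\vp=q=b(\vp)\partial_{\n}\mu-\vp\,\uu\cdot\n=0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
The second one is the Cahn--Hilliard--Hele-Shaw system \cite{LLG} in an impermeable container:
\begin{equation}
\label{bcN}
S=0,\qquad \partial_{\n}\vp=\partial_{\n}\mu=\uu\cdot\n=0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}

Our starting point is the work of Giorgini, Lam, Rocca and Schimperna \cite{GLRS} on \eqref{CHD}, \eqref{bcD} with $b=k=1$. They obtained a unique global strong solution for $d=2$. For $d=3$ they obtained a local one, and left its uniqueness open. Weak solutions of a multi-species version had been constructed in \cite{FLRS}. Other sources, potentials and boundary conditions are considered in \cite{ACGW,JWZ,Sch}, where global strong solutions are again confined to two dimensions.

For \eqref{bcN} the situation is similar. In three dimensions, strong solutions are known to exist for short times, or for all times if the datum is small or close to a local minimizer of the energy. These results are due to Giorgini, Grasselli and Wu \cite{GGW} and to Giorgini \cite{G}; see \cite{WZ} for local solutions and blow-up criteria with a smooth potential. Large global strong solutions have been found for modified models, with a nonlocal energy \cite{CFG} or with an additional Forchheimer drag \cite{GOW}. The latter paper, of November 2026, lists the question as open for the Cahn--Hilliard--Hele-Shaw system itself. The same gap appears without any flow when the mobility is not constant: the two dimensional theory is in \cite{BB,CGGG}, while global regularity for $d=3$ is recorded as open in \cite{GLW}.

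We prove global strong well-posedness in three dimensions, in both settings and with no restriction on the size of the data (Theorem \ref{T1}). The bounds are uniform in time, and uniqueness holds in the class of weak solutions. We also show that all weak solutions regularize instantaneously (Theorem \ref{T2}). When $d=3$ the coefficients have to satisfy
\begin{equation}
\label{contrast}
\Lambda:=\frac{\max_{|s|\le1}\big(b(s)+s^2k(s)\big)}{\min_{|s|\le1}b(s)}<31+8\sqrt{15}\approx 61.98 .
\end{equation}
The system of \cite{GLRS} has $\Lambda=2$, so \eqref{contrast} is automatically true for it. For general coefficients \eqref{contrast} is a real restriction, and we do not know whether it can be removed. It is not needed when $d=2$.

The estimates in \cite{GLRS} rest on a differential inequality for $\|\nabla\mu\|^2+\|\uu\|^2$, which for $d=3$ is superquadratic and only yields a short time bound. We argue differently. Once the pressure is eliminated, \eqref{CHD} is a forced gradient flow of the semiconvex functional $E$ in a Hilbert metric depending on $\vp$. Since $|\vp|\le1$, all these metrics are comparable within the factor $\Lambda$. From this fact we derive a monotonicity formula, which gives
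$$
\int_s^t\|\nabla\mu\|^2\,\d r\le C(t-s)^\alpha\quad\text{for }0<t-s\le1\text{ and every }\alpha<\frac{2\sqrt\Lambda}{1+\Lambda}.
$$
Heuristically, an oscillation of $\vp$ of order one at length scale $\ell$ carries the energy $\ell^{d-2}$ and lasts for a time $\ell^4$. The critical exponent for $d=3$ is therefore $1/4$, and \eqref{contrast} says exactly that we may take $\alpha>1/4$. In that case $\vp$ turns out to be H\"older continuous in time with values in $L^\infty(\Omega)$. The metric is then almost constant on short intervals, and a second use of convexity bounds $\|\nabla\mu\|$. The equations are never differentiated in these steps, so they apply to every weak solution.

Several ingredients have a history. Conditions on the spread of the eigenvalues are classical in regularity theory since Cordes \cite{Cordes} and Koshelev \cite{Kos}. Monotone quantities centered at a future time are familiar from geometric flows \cite{Struwe}, and we pass from integral to H\"older bounds by Campanato's dyadic averaging. The functional $H_t$ in Section \ref{S4} is a frozen version of the one in \cite{GLRS}, and Lemma \ref{Lell} adapts the decoupling of the pressure found there. For uniqueness we use a solution dependent dual norm, as in \cite{BB,CGGG}. Here the source creates a further difficulty, because two solutions need not have the same mass. We deal with it by placing the mass defect in a ball where both solutions stay away from $\pm1$. In this way no global bound on $\Psi''(\vp)$ is required.

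Section \ref{S2} contains the analytical tools. In Section \ref{S3} we state the assumptions and eliminate the pressure. Strong solutions are studied in Section \ref{S4} and weak solutions in Section \ref{S5}.

\section{Mathematical Setting}
\label{S2}

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, also for vector fields. We set $V=H^1(\Omega)$, and denote by $\|\cdot\|_*$ the norm of $V'$ and by $\la\cdot,\cdot\ra$ the duality. The mean of $v\in V'$ is $\ov v=|\Omega|^{-1}\la v,1\ra$, and $V_0=\{v\in V:\ov v=0\}$. We shall often use Poincar\'e's inequality and
\begin{equation}
\label{dual}
\|v\|^2\le\|v\|_*\|v\|_V,\quad\forall\,v\in V.
\end{equation}
The space $L^r_{\uloc}(a,\infty;X)$ consists of the functions whose norms in $L^r(t,t+1;X)$ are bounded for $t\ge a$. Throughout the paper,
$$
p=6\ \text{ if }d=3,\qquad p\in[6,\infty)\text{ is arbitrary if }d=2,
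$$
so that $V\subset L^p(\Omega)$ and $W^{2,p}(\Omega)\subset C^1(\ov\Omega)$.

\subsection{An interpolation inequality}
Since $\Omega$ is smooth, there is $c_\Omega>0$ such that
\begin{equation}
\label{ball}
\Omega\cap B(x,\rho)\text{ contains a ball of radius }c_\Omega\rho,\quad\forall\,x\in\ov\Omega,\ \rho\in(0,1].
\end{equation}

\begin{lemma}
\label{Lint}
There is $C=C(\Omega,p)$ such that, for all $v\in W^{2,p}(\Omega)$ and $\rho\in(0,1]$,
$$
\|v\|_{L^\infty(\Omega)}\le C\big(\rho^{2-\frac dp}\|v\|_{W^{2,p}(\Omega)}+\rho^{-1-\frac d2}\|v\|_*\big).
$$
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and let $x'$ be the center of the ball in \eqref{ball}. Let $\chi_0$ be a standard radial mollifier of unit integral, rescaled to that ball, and put $\chi=\chi_0+(x'-x)\cdot\nabla\chi_0$. Then $\|\chi\|_{L^1(\Omega)}\le C$, $\|\chi\|_V\le C\rho^{-1-d/2}$, and $(\ell,\chi)=\ell(x)$ for every affine function $\ell$. Let $\ell$ be the first order Taylor polynomial of $v$ at $x$. By Sobolev extension and Morrey's inequality, $|v-\ell|\le C\rho^{2-d/p}\|v\|_{W^{2,p}(\Omega)}$ on the support of $\chi$. The claim follows from $v(x)=(\ell-v,\chi)+(v,\chi)$.
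\end{proof}

\subsection{The convex part of the energy}
We need the following known result (see \cite[Section 7]{GGW} and \cite[Appendix A]{GMT}). For each $w\in L^2(\Omega)$ there is a unique $v=Jw\in H^2(\Omega)$, with $|v|<1$ a.e., such that
$$
-\Delta v+F'(v)=w\ \text{ in }\Omega,\qquad\partial_{\n}v=0\ \text{ on }\partial\Omega,
$$
and, if $w\in L^p(\Omega)$,
\begin{equation}
\label{Jp}
\|v\|_{W^{2,p}(\Omega)}+\|F'(v)\|_{L^p(\Omega)}\le C\big(1+\|w\|_{L^p(\Omega)}\big).
\end{equation}
Since $F''\ge\theta$, the map $J$ is monotone on $L^2(\Omega)$ and Lipschitz from $L^2(\Omega)$ to $V$.

Let $\delta\in(0,1)$ and $|c|\le1-\delta$. Distinguishing whether or not $|s|\ge1-\delta/2$, one finds the familiar inequality $F'(s)(s-c)\ge\frac\delta2|F'(s)|-C_\delta$ (cf.~\cite{MZ}). As $F'(Jw)$ and $w$ have the same mean, this gives
\begin{equation}
\label{coerc}
(w,Jw-c)\ge\|\nabla Jw\|^2+\frac\delta2|\Omega|\,|\ov w|-C_\delta|\Omega|.
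\end{equation}

\begin{lemma}
\label{Lstat}
Let $\mu\in V$, let $\zeta:\Omega\to[-1,1]$ be measurable, and let $v=J(\mu+\theta_0\zeta)$. If $|\ov v|\le1-\delta$, then
$$
\|\nabla v\|^2+\|\mu\|_V+\|v\|_{W^{2,p}(\Omega)}+\|F'(v)\|_{L^p(\Omega)}\le C(1+\|\nabla\mu\|),
$$
where $C$ depends only on $\Omega,\theta,\theta_0,p,\delta$.
\end{lemma}

\begin{proof}
Take $w=\mu+\theta_0\zeta$ and $c=\ov v$ in \eqref{coerc}. The left-hand side equals $(w-\ov w,v)\le C(1+\|\nabla\mu\|)$. This bounds $\|\nabla v\|^2$ and $|\ov\mu|$, and \eqref{Jp} gives the rest.
\end{proof}

Define $E_0(v)=\frac12\|\nabla v\|^2+\int_\Omega F(v)\,\d x$ if $v\in V$ and $|v|\le1$, and $E_0=+\infty$ elsewhere in $V'$. This functional is convex and lower semicontinuous on $V'$. For $v=Jw$ we have
\begin{equation}
\label{conv}
E_0(z)\ge E_0(v)+(w,z-v)+\frac12\|\nabla(z-v)\|^2,\quad\forall\,z\in V.
\end{equation}
Hence, if $w\in V$, then $w$ represents a subgradient of $E_0$ at $Jw$ in the Hilbert space $V'$. The chain rule \cite[Lemme 3.3]{Brezis} thus takes the following form.

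\begin{lemma}
\label{Lchain}
Let $v\in H^1(0,T;V')$ and $w\in L^2(0,T;V)$ satisfy $v(t)=Jw(t)$ for a.e.~$t$. Then $E_0(v(\cdot))$ is absolutely continuous on $[0,T]$, with derivative $\la\dt v,w\ra$.
\end{lemma}

\section{Assumptions and Variational Structure of the System}
\label{S3}

The following hypotheses are in force from now on.
\begin{itemize}
\item[(A1)] Either \eqref{bcD} holds, $h$ is Lipschitz on $[-1,1]$ and $\max|h|<m$, in which case we set $Q=H^1_0(\Omega)$; or \eqref{bcN} holds, in which case we set $Q=V_0$, $m=0$, $h=0$.
\item[(A2)] The potential $\Psi$ is given by \eqref{LOG}.
\item[(A3)] The functions $b,k\in C^2([-1,1])$ are strictly positive. If $d=3$, they satisfy \eqref{contrast}.
\end{itemize}
We put
$$
b_1=\min_{|s|\le1}b(s),\quad b_2=\max_{|s|\le1}\big(b(s)+s^2k(s)\big),\quad
\alpha_0=\frac{2\sqrt{b_1b_2}}{b_1+b_2}=\frac{2\sqrt\Lambda}{1+\Lambda}\in(0,1].
$$
Since $31+8\sqrt{15}=(4+\sqrt{15})^2$, condition \eqref{contrast} is equivalent to $\alpha_0>1/4$. The initial data will belong to one of the sets
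\begin{align*}
\K&=\{v\in V:\ |v|\le1\text{ a.e.},\ |\ov v|<1\},\\
\DD&=\{v\in H^2(\Omega):\ |v|<1\text{ a.e.},\ \partial_{\n}v=0\text{ on }\partial\Omega,\ -\Delta v+\Psi'(v)\in V\}\subset\K .
\end{align*}
The set $\DD$ is the class of data used in \cite{GLRS}. Given $\vp_0\in\K$, we fix $\delta\in(0,1)$ such that
\begin{equation}
\label{delta}
|\ov{\vp_0}|\le1-\delta,\qquad\max|h|\le(1-\delta)m.
\end{equation}
Unless otherwise stated, the positive constants $c,C$ depend only on $\Omega,b,k,m,h,\theta,\theta_0,p$ and $\delta$.

For a measurable $\zeta:\Omega\to[-1,1]$ and pairs $U=(\mu,q)$, $Z=(v,\pi)$ in $V\times V$, let
\begin{align*}
B_\zeta(U,Z)&=\int_\Omega b(\zeta)\nabla\mu\cdot\nabla v+k(\zeta)(\nabla q+\zeta\nabla\mu)\cdot(\nabla\pi+\zeta\nabla v)\,\d x\\
&=\sum_{j=1}^d\int_\Omega A(\zeta)\partial_jU\cdot\partial_jZ\,\d x,
\qquad A(s)=\begin{pmatrix}b(s)+s^2k(s)&sk(s)\\ sk(s)&k(s)\end{pmatrix}.
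\end{align*}
The matrix $A$ is symmetric and uniformly positive definite on $[-1,1]$, since $\det A=bk$.

\begin{definition}
A weak solution with datum $\vp_0\in\K$ is a triple $(\vp,\mu,q)$ such that, for all $T>0$,
\begin{gather*}
\vp\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;V'),\quad |\vp|<1\text{ a.e.},\\
\mu\in L^2(0,T;V),\quad q\in L^2(0,T;Q),
\end{gather*}
$\vp(0)=\vp_0$, and, for a.e.~$t>0$, we have $\mu=-\Delta\vp+\Psi'(\vp)$ in $\Omega$, $\partial_{\n}\vp=0$ on $\partial\Omega$, and
\begin{equation}
\label{weak}
\la\dt\vp,v\ra+B_\vp\big((\mu,q),(v,\pi)\big)=(S(\vp),v+\pi),\quad\forall\,(v,\pi)\in V\times Q.
\end{equation}
The velocity is defined by \eqref{CHD}$_1$.
\end{definition}

Taking $v=0$ or $\pi=0$ in \eqref{weak}, we recover the usual weak forms of \eqref{CHD}$_2$ and \eqref{CHD}$_3$ with their boundary conditions. Note that $\vp\in C([0,\infty);L^2(\Omega))$, and that $\vp=J(\mu+\theta_0\vp)$ for a.e.~$t$.

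We now eliminate the pressure. For $v\in V$, let $P_\zeta v\in Q$ be the solution of
\begin{equation}
\label{P}
\big(k(\zeta)(\nabla P_\zeta v+\zeta\nabla v),\nabla\pi\big)=0,\quad\forall\,\pi\in Q.
\end{equation}
Define a symmetric form on $V$ and an element of $V'$ by
$$
a_\zeta(v,z)=B_\zeta\big((v,P_\zeta v),(z,P_\zeta z)\big),\qquad \la f_\zeta,v\ra=(S(\zeta),v+P_\zeta v).
$$
The function $P_\zeta v$ minimizes $B_\zeta((v,\pi),(v,\pi))$ over $\pi\in Q$. Comparing with $\pi=0$, and noting that $\|P_\zeta v\|_V\le C\|\nabla v\|$, we obtain
\begin{equation}
\label{ab}
b_1\|\nabla v\|^2\le a_\zeta(v,v)\le b_2\|\nabla v\|^2,\qquad\|f_\zeta\|_*\le C.
\end{equation}
Subtracting two copies of \eqref{P} gives $\|P_\zeta v-P_{\zeta'}v\|_V\le C\|(\zeta-\zeta')(|\nabla v|+|\nabla P_\zeta v|)\|$. Therefore $a_\zeta(v,z)$ and $\la f_\zeta,v\ra$ are continuous with respect to $\zeta$ in the $L^2$ topology, which settles all questions of measurability in time below. It also follows that
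\begin{equation}
\label{lip}
|a_\zeta(v,z)-a_{\zeta'}(v,z)|\le C\|\zeta-\zeta'\|_{L^\infty(\Omega)}\|\nabla v\|\|\nabla z\|,\qquad
\|f_\zeta-f_{\zeta'}\|_*\le C\|\zeta-\zeta'\|_{L^\infty(\Omega)}.
\end{equation}
By \eqref{P}, the pairs $(v,P_\zeta v)$ are $B_\zeta$-orthogonal to $\{0\}\times Q$. Hence \eqref{weak} is equivalent to
\begin{align}
\label{red}
\la\dt\vp,v\ra+a_\vp(\mu,v)&=\la f_\vp,v\ra,&&\forall\,v\in V,\\
\label{press}
\big(k(\vp)(\nabla q+\vp\nabla\mu),\nabla\pi\big)&=(S(\vp),\pi),&&\forall\,\pi\in Q.
\end{align}

We close the section with the elliptic regularity of $B_\zeta$.

\begin{lemma}
\label{Lell}
Let $|\zeta|\le1$, $\|\zeta\|_{W^{1,\infty}(\Omega)}\le L$, $r\in\{2,6\}$ and $g\in L^r(\Omega)^2$. If $Z\in V\times Q$ satisfies $B_\zeta(Z,\Theta)=(g,\Theta)$ for all $\Theta\in V\times Q$, then
$$
\|Z\|_{W^{2,r}(\Omega)}\le C_L\big(\|g\|_{L^r(\Omega)}+\|Z\|_{V}\big).
$$
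\end{lemma}

\begin{proof}
It suffices to prove the estimate assuming $\nabla Z\in L^r(\Omega)$, with $\|\nabla Z\|_{L^r(\Omega)}$ added on the right. This gives the case $r=2$, and then the case $r=6$ because $H^2(\Omega)\subset W^{1,6}(\Omega)$.

If $Q=V_0$, we subtract from the second component of $g$ its mean, after which all test functions in $V\times V$ are allowed. Testing with $A(\zeta)^{-1}\Theta$, we find
\begin{equation}
\label{decouple}
(\nabla Z,\nabla\Theta)=(\tilde g,\Theta),\qquad\text{where }|\tilde g|\le C_L(|g|+|\nabla Z|),
\end{equation}
for all $\Theta\in V\times V$. The claim follows from the $W^{2,r}$ theory of the Neumann Laplacian \cite[Chapter 2]{Gris}.

If $Q=H^1_0(\Omega)$, write $Z=(z,\pi)$. The same test gives \eqref{decouple} for $\Theta\in H^1_0(\Omega)^2$. Thus $\pi$ solves a Dirichlet problem with right-hand side in $L^r(\Omega)$, and it obeys the desired bound. Next, we test with $(v/A_{11}(\zeta),0)$ for $v\in V$ and get
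$$
(\nabla z+X,\nabla v)=(\hat g,v),\qquad X=\frac{A_{12}(\zeta)}{A_{11}(\zeta)}\nabla\pi\in W^{1,r}(\Omega)^d,\quad|\hat g|\le C_L(|g|+|\nabla Z|).
$$
So $z$ is a weak solution of $-\Delta z=\hat g+\dive X\in L^r(\Omega)$ with $\partial_{\n}z=-X\cdot\n\in W^{1-1/r,r}(\partial\Omega)$, and the Neumann theory bounds $z$ as well.
\end{proof}

\section{Global Well-Posedness of Strong Solutions}
\label{S4}

The main result of the paper is the following. It applies in particular to $d=3$ and $b=k=1$.

\begin{theorem}
\label{T1}
Let $d=2,3$ and assume {\rm (A1)--(A3)}. Let $\vp_0\in\DD$ satisfy \eqref{delta} and $\|\mu_0\|_V\le R$, where $\mu_0=-\Delta\vp_0+\Psi'(\vp_0)$. Then there is exactly one weak solution with datum $\vp_0$. It satisfies
\begin{align}
\label{r1}
&\uu\in L^\infty(0,\infty;L^2(\Omega))\cap L^4_{\uloc}(0,\infty;H^1(\Omega))\cap L^2_{\uloc}(0,\infty;W^{1,6}(\Omega)),\\
\label{r2}
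&\mu,\,q\in L^\infty(0,\infty;V)\cap L^4_{\uloc}(0,\infty;H^2(\Omega))\cap L^2_{\uloc}(0,\infty;W^{2,6}(\Omega)),\\
\label{r3}
&\vp\in L^\infty(0,\infty;W^{2,p}(\Omega)),\quad\Psi'(\vp)\in L^\infty(0,\infty;L^p(\Omega)),\\
\label{r4}
&\dt\vp\in L^\infty(0,\infty;V')\cap L^2_{\uloc}(0,\infty;V),
\end{align}
with bounds depending on $\vp_0$ only through $R$ and $\delta$. The equations and the boundary conditions hold almost everywhere. If $\vp_1,\vp_2$ are the solutions corresponding to two such data, then
\begin{equation}
\label{cd}
\|\vp_1(t)-\vp_2(t)\|_*^2+\int_0^t\|\vp_1-\vp_2\|_V^2\,\d r\le C{\rm e}^{Ct}\|\vp_1(0)-\vp_2(0)\|_*^2,\quad\forall\,t\ge0,
\end{equation}
where $C$ also depends on $R$. The two data may have different masses.
\end{theorem}

A weak solution is constructed in Section \ref{S5}, independently of the present section. Here we show that any weak solution has the stated properties.

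\subsection{A Priori Estimates}
\label{SSapriori}
Let $(\vp,\mu,q)$ be a weak solution, at first with $\vp_0\in\K$, and set
$$
G(t)=1+\|\nabla\mu(t)\|.
$$

\noindent
\textbf{Total Mass}.
The choice $(v,\pi)=(1,0)$ in \eqref{weak} gives
\begin{equation}
\label{massode}
\ddt\ov\vp+m\ov\vp=\ov{h(\vp)}.
\end{equation}
By \eqref{delta}, it follows that $|\ov\vp(t)|\le1-\delta$ for all $t\ge0$. Lemma \ref{Lstat}, together with \eqref{ab}, \eqref{red} and \eqref{press}, then yields
\begin{equation}
\label{byG}
\|\nabla\vp\|^2+\|\vp\|_{W^{2,p}(\Omega)}+\|\Psi'(\vp)\|_{L^p(\Omega)}+\|\mu\|_V+\|q\|_V+\|\dt\vp\|_*\le CG\quad\text{a.e.~in }(0,\infty).
\end{equation}

\medskip
\noindent
\textbf{Energy Estimates}.
By Lemma \ref{Lchain} and the usual chain rule for $\|\vp\|^2$, the energy is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}
\label{EI}
\ddt E(\vp)=\la\dt\vp,\mu\ra=-a_\vp(\mu,\mu)+\la f_\vp,\mu\ra\le-cG^2+C.
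\end{equation}
The function $e=E(\vp)-|\Omega|\min\Psi$ satisfies $0\le e\le CG$ by \eqref{byG}. Hence $e'+ce^2\le C$, which implies $e(t)\le C+\min\{e(0),C/t\}$. Integrating \eqref{EI}, we obtain
\begin{equation}
\label{L2G}
\int_t^{t+1}G^2\,\d r\le C\big(1+\min\{e(0),t^{-1}\}\big),\quad\forall\,t\ge0.
\end{equation}

\medskip
\noindent
\textbf{A Two-Time Inequality}.
Let $s$ be a time at which $\mu(s)\in V$ and $\vp(s)=J(\mu(s)+\theta_0\vp(s))$. Almost every $s$ has this property. So does $s=0$, with $\mu(0)=\mu_0$, if $\vp_0\in\DD$. For any $t>s$, set $\psi=\vp(t)-\vp(s)$. By \eqref{conv}, \eqref{dual} and \eqref{byG},
$$
E(\vp(t))-E(\vp(s))-(\mu(s),\psi)\ge\frac12\|\nabla\psi\|^2-\frac{\theta_0}2\|\psi\|^2\ge-C\|\psi\|_*^2\ge-C(t-s)\int_s^tG^2\,\d r.
$$
The left-hand side equals $\int_s^t\la\dt\vp(r),\mu(r)-\mu(s)\ra\,\d r$. Using \eqref{red}, we arrive at
\begin{equation}
\label{two}
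\int_s^t\Big[a_{\vp(r)}\big(\mu(r),\mu(r)-\mu(s)\big)-\la f_{\vp(r)},\mu(r)-\mu(s)\ra\Big]\d r\le C(t-s)\int_s^tG^2\,\d r.
\end{equation}

For the rest of this section we assume that $\vp_0\in\DD$, and we let the constants depend on $R$. By Lemma \ref{Lstat} we have $e(0)\le C$, so the right-hand side of \eqref{L2G} is bounded. For $s=0$ and $t\le1$, \eqref{two} gives
$$
b_1\int_0^t\|\nabla\mu\|^2\,\d r\le C\int_0^tG\,\d r+Ct,
$$
whence $\int_0^tG^2\,\d r\le Ct$ by Young's inequality. Combining this with \eqref{L2G}, we have
\begin{equation}
\label{start}
\int_{t-\tau_0}^tG^2\,\d r\le C\tau_0,\qquad\tau_0:=\min\{t,1\},\quad\forall\,t>0.
\end{equation}
Our goal is to extend \eqref{start} to arbitrarily short intervals ending at $t$.

\medskip
\noindent
\textbf{The Monotonicity Formula}.
We claim that, for every $\alpha\in(0,\alpha_0)$,
\begin{equation}
\label{morrey}
\int_s^tG^2\,\d r\le C_\alpha(t-s)^\alpha,\quad\text{whenever }0\le s<t\le s+1.
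\end{equation}
Fix $t>0$. For a.e.~$\tau\in(0,\tau_0)$, let $\xi(\tau)=\nabla\mu(t-\tau)$. Let $\eta(\tau)$ be the element of the closed subspace $\nabla V\subset L^2(\Omega)^d$ determined by
$$
(\eta(\tau),\nabla v)=a_{\vp(t-\tau)}(\mu(t-\tau),v),\quad\forall\,v\in V.
$$
By \eqref{ab}, $\eta(\tau)=M(\tau)\xi(\tau)$ for a self-adjoint operator $M(\tau)$ on $\nabla V$ with spectrum in $[b_1,b_2]$. Thus $(\eta-b_1\xi,b_2\xi-\eta)\ge0$. With $\kappa=(b_1+b_2)^{-1}$, this reads
\begin{equation}
\label{spec}
(\xi,\eta)-\kappa\|\eta\|^2\ge\kappa b_1b_2\|\xi\|^2=\frac{\alpha_0^2}{4\kappa}\|\xi\|^2.
\end{equation}
We introduce
$$
D(\tau)=\int_0^\tau(\xi,\eta)\,\d\sigma,\qquad y(\tau)=\frac1\tau\int_0^\tau\eta\,\d\sigma,\qquad\Phi(\tau)=D(\tau)-\kappa\tau\|y(\tau)\|^2.
$$
When $S=0$, $D(\tau)$ is the energy lost between the times $t-\tau$ and $t$, and $\tau\|y(\tau)\|$ is the $H^{-1}$ distance between $\vp(t-\tau)$ and $\vp(t)$. We have $\tau\|y\|^2\le\int_0^\tau\|\eta\|^2\,\d\sigma$ and $b_1\|\xi\|^2\le(\xi,\eta)\le b_2\|\xi\|^2$. Hence \eqref{spec} implies
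\begin{equation}
\label{PhiD}
\kappa b_1D\le\Phi\le D.
\end{equation}
Now take $s=t-\tau$ in \eqref{two}. By \eqref{ab}, \eqref{byG} and \eqref{start},
$$
D(\tau)-\tau(\xi(\tau),y(\tau))\le C\int_{t-\tau}^t\big(G(r)+G(t-\tau)\big)\,\d r+C\tau .
$$
Therefore, for a.e.~$\tau\in(0,\tau_0)$,
\begin{equation}
\label{Dtau}
\frac D\tau\le(\xi,y)+\mathcal R,\qquad\mathcal R:=C\Big(1+\|\xi\|+\sqrt{D/\tau}\Big).
\end{equation}
The function $\Phi$ is locally absolutely continuous on $(0,\tau_0]$, with
$$
\Phi'=(\xi,\eta)-2\kappa(\eta,y)+\kappa\|y\|^2.
$$
Let $\gamma=(\alpha+\alpha_0)/2$. We use \eqref{Dtau}, then minimize with respect to $y$, and finally apply \eqref{spec}:
\begin{align*}
\Phi'-\gamma\frac\Phi\tau
&\ge(\xi,\eta)-(2\kappa\eta+\gamma\xi,y)+\kappa(1+\gamma)\|y\|^2-\mathcal R\\
&\ge(\xi,\eta)-\frac{\|2\kappa\eta+\gamma\xi\|^2}{4\kappa(1+\gamma)}-\mathcal R\\
&=\frac1{1+\gamma}\Big[(\xi,\eta)-\kappa\|\eta\|^2-\frac{\gamma^2}{4\kappa}\|\xi\|^2\Big]-\mathcal R
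\ \ge\ \frac{\alpha_0^2-\gamma^2}{4\kappa(1+\gamma)}\|\xi\|^2-\mathcal R.
\end{align*}
By \eqref{PhiD} and Young's inequality, it follows that
$$
\Phi'-\alpha\frac\Phi\tau\ge\frac{\alpha_0^2-\gamma^2}{4\kappa(1+\gamma)}\|\xi\|^2+(\gamma-\alpha)\kappa b_1\frac D\tau-\mathcal R\ge-C_\alpha .
$$
In other words,
\begin{equation}
\label{mono}
\tau\longmapsto\tau^{-\alpha}\Phi(\tau)+\frac{C_\alpha}{1-\alpha}\tau^{1-\alpha}\quad\text{is nondecreasing on }(0,\tau_0].
\end{equation}
By \eqref{start} and \eqref{PhiD}, $\Phi(\tau_0)\le C\tau_0$. Hence the function in \eqref{mono} is bounded independently of $t$, and so $D(\tau)\le C_\alpha\tau^\alpha$. This proves \eqref{morrey}.

\medskip
\noindent
\textbf{H\"older Continuity}.
We choose $p$ and $\alpha$ such that
$$
\frac d{2p}<\alpha<\alpha_0,\qquad\text{and set}\quad\beta=\frac\alpha2-\frac d{4p}\in(0,1).
$$
For $d=2$ this is achieved by taking $p$ large. For $d=3$ it is possible because $\alpha_0>1/4$, and this is our only use of \eqref{contrast}.

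For a bounded interval $I\subset[0,\infty)$, let $\vp_I=|I|^{-1}\int_I\vp\,\d r$. Let $|I|=\tau\le1$ and let $I'$ be one of the two halves of $I$. By \eqref{morrey}, $\int_IG\,\d r\le C\tau^{(1+\alpha)/2}$. Thus \eqref{byG} gives
$$
\|\vp_I-\vp_{I'}\|_{W^{2,p}(\Omega)}\le C\tau^{\frac{\alpha-1}2},\qquad
\|\vp_I-\vp_{I'}\|_*\le\int_I\|\dt\vp\|_*\,\d r\le C\tau^{\frac{\alpha+1}2}.
$$
We apply Lemma \ref{Lint} with $\rho=\tau^{1/4}$. Since $\frac{d-2}8\le\frac d{4p}$, we find
$$
\|\vp_I-\vp_{I'}\|_{L^\infty(\Omega)}\le C\big(\tau^{\frac\alpha2-\frac d{4p}}+\tau^{\frac\alpha2-\frac{d-2}8}\big)\le C\tau^\beta .
$$
Start from $I=[s,t]$ and halve repeatedly towards $t$. The averages converge to $\vp(t)$ in $L^2(\Omega)$, and summing the geometric series gives $\|\vp_I-\vp(t)\|_{L^\infty(\Omega)}\le C\tau^\beta$. The same is true at $s$. Hence
\begin{equation}
\label{holder}
\|\vp(t)-\vp(s)\|_{L^\infty(\Omega)}\le C(t-s)^\beta,\quad\text{whenever }0\le s<t\le s+1.
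\end{equation}

\medskip
\noindent
\textbf{Higher Order Estimates}.
Fix $t>0$ again, and freeze the coefficients at that time by setting
$$
H_t(v)=\frac12a_{\vp(t)}(v,v)-\la f_{\vp(t)},v\ra+C_0,\quad v\in V.
$$
By \eqref{ab} and \eqref{byG}, we can choose $C_0$, independent of $t$, such that
\begin{equation}
\label{HG}
cG(r)^2\le H_t(\mu(r))\le CG(r)^2\quad\text{for a.e.~}r>0.
\end{equation}
Since $H_t$ is convex,
$$
H_t(\mu(r))-H_t(\mu(s))\le a_{\vp(t)}\big(\mu(r),\mu(r)-\mu(s)\big)-\la f_{\vp(t)},\mu(r)-\mu(s)\ra.
$$
Let $s=t-\tau$ with $\tau\in(0,\tau_0)$, and let $r\in(s,t)$. By \eqref{lip} and \eqref{holder}, replacing $\vp(t)$ with $\vp(r)$ changes the right-hand side by at most $C\tau^\beta G(r)(G(r)+G(s))$. We integrate in $r$ and use \eqref{two}, obtaining for a.e.~$\tau$
\begin{equation}
\label{frozen}
\int_s^t\big[H_t(\mu(r))-H_t(\mu(s))\big]\d r\le C\tau^\beta\int_s^t\big(G(r)^2+G(s)^2\big)\,\d r.
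\end{equation}
Put $w(\tau)=H_t(\mu(t-\tau))$ and $W(\tau)=\tau^{-1}\int_0^\tau w\,\d\sigma$. By \eqref{HG} and \eqref{frozen}, $W-w\le C_1\tau^\beta(W+w)$. Considering separately the cases $w\le W$ and $w>W$, we deduce
$$
\tau W'=w-W\ge-2C_1\tau^\beta W\quad\text{a.e.~in }(0,\tau_0).
$$
Thus $(\log W)'\ge-2C_1\tau^{\beta-1}$, and this lower bound is integrable at $0$. In view of \eqref{start} and \eqref{HG},
$$
\frac c\tau\int_{t-\tau}^tG^2\,\d r\le W(\tau)\le{\rm e}^{2C_1/\beta}\,W(\tau_0)\le C,\quad\forall\,\tau\in(0,\tau_0].
$$
Letting $\tau\to0$ at the Lebesgue points of $G^2$, we conclude that $G\le C$ a.e.~in $(0,\infty)$. By \eqref{byG},
\begin{equation}
\label{Linf}
\|\vp\|_{W^{2,p}(\Omega)}+\|\Psi'(\vp)\|_{L^p(\Omega)}+\|\mu\|_V+\|q\|_V+\|\uu\|+\|\dt\vp\|_*\le C\quad\text{a.e.~in }(0,\infty).
\end{equation}
Since $\vp$ is continuous in $L^2(\Omega)$, its bound in $W^{2,p}(\Omega)$, hence in $W^{1,\infty}(\Omega)$, holds at every time. By interpolation, $\vp\in C([0,\infty);V)$.

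\subsection{Uniqueness and Continuous Dependence}
Let $(\vp_i,\mu_i,q_i)$, $i=1,2$, be weak solutions satisfying $|\ov{\vp_i}|\le1-\delta$, \eqref{holder} and \eqref{Linf}. We write
$$
\psi=\vp_1-\vp_2,\quad U_i=(\mu_i,q_i),\quad U=U_1-U_2=(\mu,q),\quad\Sigma=S(\vp_1)-S(\vp_2).
$$
Choose $\sigma\in(0,1]$ such that the right-hand side of \eqref{holder} is at most $\delta/8$ when $t-s\le\sigma$. We shall prove that
\begin{equation}
\label{cdloc}
\sup_{t_0\le t\le t_0+\sigma}\|\psi(t)\|_*^2+\int_{t_0}^{t_0+\sigma}\|\psi\|_V^2\,\d r\le C\|\psi(t_0)\|_*^2,\quad\forall\,t_0\ge0.
\end{equation}
If $\|\psi(t_0)\|_{L^\infty(\Omega)}>\delta/4$, then \eqref{Linf} and Lemma \ref{Lint}, with a small fixed $\rho$, give $\|\psi(t_0)\|_*\ge c$. In this case \eqref{cdloc} follows from \eqref{Linf}. We may therefore assume that $\|\psi(t_0)\|_{L^\infty(\Omega)}\le\delta/4$. From now on we work on $[t_0,t_0+\sigma]$.

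\medskip
\noindent
\textbf{The Mass Defect}.
The continuous function $\vp_1(t_0)$ attains its mean at some point of $\Omega$. By its Lipschitz bound and \eqref{ball}, there is a ball $\mathcal B\subset\Omega$, of radius at least $c$, on which $|\vp_1(t_0)|\le1-\delta/2$. Consequently,
$$
|\vp_1|,\,|\vp_2|\le1-\delta/8\quad\text{in }\mathcal B\times[t_0,t_0+\sigma].
$$
Take $\chi\in C_c^\infty(\mathcal B)$ with $\ov\chi=1$ and $\|\chi\|_{H^2(\Omega)}\le C$, and define
$$
\omega=\psi-\ov\psi\chi,\qquad\text{so that }\ov\omega=0.
$$
Since $\Psi'$ is Lipschitz on $[-1+\delta/8,1-\delta/8]$,
$$
|(\mu,\chi)|=\big|-(\psi,\Delta\chi)+(\Psi'(\vp_1)-\Psi'(\vp_2),\chi)\big|\le C\|\psi\|.
$$
The monotonicity of $F'$ gives $(\mu,\psi)\ge\|\nabla\psi\|^2-\theta_0\|\psi\|^2$. Hence
\begin{equation}
\label{muomega}
(\mu,\omega)\ge\|\psi\|_V^2-C\|\psi\|^2.
\end{equation}

\medskip
\noindent
\textbf{The Dual Norm}.
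By the Lax--Milgram lemma and $\ov\omega=0$, for each $t$ there is a unique $Z(t)=(z(t),\pi(t))\in V_0\times Q$ such that
$$
B_{\vp_1(t)}\big(Z(t),(v,\tilde\pi)\big)=(\omega(t),v),\quad\forall\,(v,\tilde\pi)\in V\times Q.
$$
It depends continuously on $t$ in $V\times V$, by \eqref{holder}. The quantity $N=(\omega,z)=B_{\vp_1}(Z,Z)$ is comparable to $\|\omega\|_*^2$. Therefore
$$
Y:=N+|\ov\psi|^2\qquad\text{satisfies}\qquad c\|\psi\|_*^2\le Y\le C\|\psi\|_*^2.
$$
Moreover, Lemma \ref{Lell} gives
\begin{equation}
\label{Zreg}
\|Z\|_{H^2(\Omega)}\le C\|\psi\|,\qquad\|\nabla Z\|_{L^\infty(\Omega)}\le C\|Z\|_{W^{2,6}(\Omega)}\le C\|\psi\|_V.
\end{equation}
By the symmetry of the forms, for any two times $s,t$,
\begin{equation}
\label{Ndiff}
N(t)-N(s)=\big(\omega(t)-\omega(s),z(t)+z(s)\big)-\big(B_{\vp_1(t)}-B_{\vp_1(s)}\big)\big(Z(t),Z(s)\big).
\end{equation}
The subtracted term equals $(\vp_1(t)-\vp_1(s),\Gamma)$, where
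$$
\Gamma=\sum_{j=1}^d\tilde A\,\partial_jZ(t)\cdot\partial_jZ(s),\qquad\tilde A=\int_0^1A'\big(\lambda\vp_1(t)+(1-\lambda)\vp_1(s)\big)\,\d\lambda.
$$
By (A3) and \eqref{Linf}, $\tilde A$ is bounded in $W^{1,\infty}(\Omega)$ and $\|\vp_1(t)-\vp_1(s)\|_*\le C|t-s|$. Using \eqref{Zreg}, we get
$$
|(\vp_1(t)-\vp_1(s),\Gamma)|\le C|t-s|\,\|\Gamma\|_V\le C|t-s|\big(\|\psi(t)\|_V\|\psi(s)\|+\|\psi(s)\|_V\|\psi(t)\|\big).
$$
Since $\omega$ is Lipschitz with values in $V'$, \eqref{Ndiff} shows that $N$ is Lipschitz. Dividing by $t-s$ and letting $s\to t$, we obtain
\begin{equation}
\label{Nprime}
N'\le2\la\dt\omega,z\ra+C\|\psi\|_V\|\psi\|\quad\text{a.e.}
\end{equation}

We now test the difference of the two equations \eqref{weak} with $Z$. Since $B_{\vp_1}(U,Z)=(\omega,\mu)$ and $\ddt\ov\psi=\ov\Sigma$, we find
$$
\la\dt\omega,z\ra+(\mu,\omega)=(\Sigma,z+\pi)-\ov\Sigma\,(\chi,z)-\big(B_{\vp_1}-B_{\vp_2}\big)(U_2,Z).
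$$
Because $|\Sigma|\le C|\psi|$, the first two terms on the right are bounded by $C\|\psi\|^2$. By \eqref{Linf} and \eqref{Zreg}, the third one is bounded by
$$
C\|\psi\|_{L^3(\Omega)}\|\nabla U_2\|\|\nabla Z\|_{L^6(\Omega)}\le C\|\psi\|_V\|\psi\|.
$$
Also, $\ddt|\ov\psi|^2\le C\|\psi\|^2$. Combining these bounds with \eqref{muomega}, \eqref{Nprime} and \eqref{dual}, we arrive at
$$
Y'+2\|\psi\|_V^2\le C\|\psi\|_V\|\psi\|\le C\|\psi\|_V^{\frac32}\|\psi\|_*^{\frac12}\le\|\psi\|_V^2+CY.
$$
Gronwall's lemma proves \eqref{cdloc}, and iteration gives \eqref{cd}.

By Subsection \ref{SSapriori}, all weak solutions with data as in Theorem \ref{T1} satisfy the hypotheses of this subsection. Thus $\vp$ is unique. Then $\mu$ is determined by \eqref{CHD}$_4$, and $q$ by \eqref{press}.

\subsection{End of the Proof of Theorem \ref{T1}}
The system is autonomous, so \eqref{cdloc} applies to $\vp$ and $\vp(\cdot+\varepsilon)$ for $\varepsilon>0$. By \eqref{Linf},
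$$
\int_{t_0}^{t_0+\sigma}\|\vp(r+\varepsilon)-\vp(r)\|_V^2\,\d r\le C\|\vp(t_0+\varepsilon)-\vp(t_0)\|_*^2\le C\varepsilon^2,\quad\forall\,t_0\ge0.
$$
Hence $\dt\vp\in L^2_{\uloc}(0,\infty;V)$. Together with \eqref{Linf}, this proves \eqref{r3} and \eqref{r4}. Next, we apply Lemma \ref{Lell} to \eqref{weak}, with $g=(S(\vp)-\dt\vp,S(\vp))$. Recalling \eqref{dual} and \eqref{Linf}, we obtain
$$
\|(\mu,q)\|_{H^2(\Omega)}\le C\big(1+\|\dt\vp\|_V^{\frac12}\big),\qquad\|(\mu,q)\|_{W^{2,6}(\Omega)}\le C\big(1+\|\dt\vp\|_V\big).
$$
This gives \eqref{r2}. Since $\vp$ is bounded in $W^{1,\infty}(\Omega)$, \eqref{r1} follows from \eqref{CHD}$_1$. Finally, we may integrate by parts in \eqref{weak}, which shows that the equations and the boundary conditions hold almost everywhere. \qed

\section{Existence and Regularization of Weak Solutions}
\label{S5}

We turn to initial data that only have finite energy.

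\begin{theorem}
\label{T2}
Let $d=2,3$, assume {\rm (A1)--(A3)}, and let $\vp_0\in\K$ satisfy \eqref{delta}. Then a weak solution with datum $\vp_0$ exists. For each $\tau>0$, every such solution satisfies \eqref{r1}--\eqref{r4} with $(\tau,\infty)$ in place of $(0,\infty)$. The bounds depend on $\tau$ and $\delta$, but not otherwise on the datum or on the solution.
\end{theorem}

\begin{proof}
\textbf{Existence}. We use a standard time discretization with lagged coefficients. Let $\lambda\in(0,1]$ satisfy $\lambda m\le1$, and set $\vp^0=\vp_0$. Given $\vp^n\in\K$ with $|\ov{\vp^n}|\le1-\delta$, we look for $\mu^{n+1}\in V$ such that $\vp^{n+1}=J(\mu^{n+1}+\theta_0\vp^n)$ satisfies
\begin{equation}
\label{scheme}
(\vp^{n+1}-\vp^n,v)+\lambda a_{\vp^n}(\mu^{n+1},v)=\lambda\la f_{\vp^n},v\ra,\quad\forall\,v\in V.
\end{equation}
Let $g=\vp^n+\lambda f_{\vp^n}\in V'$. Since $P_\zeta1=0$, we have $\ov g=(1-\lambda m)\ov{\vp^n}+\lambda\ov{h(\vp^n)}$, so $|\ov g|\le1-\delta$ by \eqref{delta}. We need a zero of the continuous monotone operator $\mathcal T:V\to V'$ given by
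$$
\la\mathcal T\mu,v\ra=(J(\mu+\theta_0\vp^n),v)+\lambda a_{\vp^n}(\mu,v)-\la g,v\ra.
$$
By \eqref{coerc},
\begin{align*}
\la\mathcal T\mu,\mu\ra&=(J(\mu+\theta_0\vp^n)-\ov g,\mu)+\lambda a_{\vp^n}(\mu,\mu)-\la g,\mu-\ov\mu\ra\\
&\ge\frac\delta2|\Omega|\,|\ov\mu|+\lambda b_1\|\nabla\mu\|^2-C\|\nabla\mu\|-C.
\end{align*}
This is positive on a large sphere of $V$ centered at the origin, so $\mathcal T$ has a zero by the Browder--Minty theorem. Taking $v=1$ in \eqref{scheme} gives $\ov{\vp^{n+1}}=\ov g$, and the induction can continue. We define $q^{n+1}\in Q$ by \eqref{press}, with $(\vp^n,\mu^{n+1})$ in place of $(\vp,\mu)$. As in Section \ref{S3}, it follows that
\begin{equation}
\label{scheme2}
\Big(\frac{\vp^{n+1}-\vp^n}\lambda,v\Big)+B_{\vp^n}\big((\mu^{n+1},q^{n+1}),(v,\pi)\big)=(S(\vp^n),v+\pi),\quad\forall\,(v,\pi)\in V\times Q.
\end{equation}

By \eqref{conv} and the convexity of $\|\cdot\|^2$, we have $(\vp^{n+1}-\vp^n,\mu^{n+1})\ge E(\vp^{n+1})-E(\vp^n)$. Lemma \ref{Lstat} gives $\|\mu^{n+1}\|_V\le C(1+\|\nabla\mu^{n+1}\|)$. Hence the choice $v=\mu^{n+1}$ in \eqref{scheme} yields
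$$
E(\vp^{n+1})-E(\vp^n)+\frac{\lambda b_1}2\|\nabla\mu^{n+1}\|^2\le C\lambda.
$$
Let $\hat\vp_\lambda$ be the piecewise affine interpolant of the $\vp^n$. Let $\vp_\lambda^-,\vp_\lambda,\mu_\lambda,q_\lambda$ be equal to $\vp^n,\vp^{n+1},\mu^{n+1},q^{n+1}$ on $(n\lambda,(n+1)\lambda]$. Fix $T>0$. By the last inequality, Lemma \ref{Lstat} and \eqref{scheme2}, the following bounds are uniform in $\lambda$:
\begin{gather*}
\hat\vp_\lambda\ \text{ in }L^\infty(0,T;V)\cap H^1(0,T;V'),\qquad\vp_\lambda^-,\vp_\lambda\ \text{ in }L^\infty(0,T;V),\qquad\mu_\lambda,q_\lambda\ \text{ in }L^2(0,T;V),\\
\vp_\lambda\ \text{ in }L^2(0,T;H^2(\Omega)),\qquad F'(\vp_\lambda)\ \text{ in }L^2(\Omega\times(0,T)).
\end{gather*}
By the Aubin--Lions--Simon lemma and a diagonal argument, there is a sequence $\lambda\to0$ along which, for every $T$, these functions converge weakly or weakly-$*$, and $\hat\vp_\lambda\to\vp$ in $C([0,T];L^2(\Omega))$. The three interpolants of the $\vp^n$ differ by $O(\lambda^{1/2})$ in $L^\infty(0,T;V')$, hence by $O(\lambda^{1/4})$ in $L^\infty(0,T;L^2(\Omega))$. We may thus assume that all three converge to $\vp$ almost everywhere. Fatou's lemma then gives $|\vp|<1$ a.e., and the weak limit of $F'(\vp_\lambda)$ is $F'(\vp)$. Moreover, $A(\vp^-_\lambda)$ and $S(\vp_\lambda^-)$ converge boundedly a.e. We can therefore pass to the limit in \eqref{scheme2}, in $\mu_\lambda=-\Delta\vp_\lambda+F'(\vp_\lambda)-\theta_0\vp_\lambda^-$ and in $\partial_{\n}\vp_\lambda=0$. The limit is a weak solution.

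\medskip
\noindent
\textbf{Regularization}. Consider any weak solution and let $\tau\in(0,1]$. By \eqref{L2G}, $\int_{\tau/2}^\tau G^2\,\d r\le C/\tau$. By \eqref{byG}, there is $t_0\in(\tau/2,\tau)$ such that $\vp(t_0)\in\DD$ and $\|-\Delta\vp(t_0)+\Psi'(\vp(t_0))\|_V\le C/\tau$. Since $|\ov\vp(t_0)|\le1-\delta$, Theorem \ref{T1} applies to the solution shifted by $t_0$, with $R=C/\tau$.
\end{proof}

\begin{remark}
Some restriction on $h$ is necessary for global existence. If $h$ is a constant larger than $m$, then \eqref{massode} drives $\ov\vp$ beyond $1$ in finite time. In the preprint version of \cite{GLRS} the condition is written as $\max|h|<m|\Omega|$; in view of \eqref{massode} and of this example, the factor $|\Omega|$ should be dropped. We have used $\max|h|<m$ only to keep the mean away from $\pm1$. For an arbitrary Lipschitz $h$, the mean moves with speed at most $\max|S|$, both for weak solutions and in the scheme. The same proofs, carried out on bounded time intervals, then give for $\vp_0\in\DD$ a unique strong solution up to the first time at which $|\ov\vp|$ reaches $1$.
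\end{remark}

\begin{remark}
Under \eqref{bcN}, the substitutions $\nu=1/k$ and $P=q+\vp\mu$ turn \eqref{CHD}$_1$ into the law $\nu(\vp)\uu+\nabla P=\mu\nabla\vp$ considered in \cite{G}. For $b=1$, condition \eqref{contrast} holds as soon as $\nu\ge1/60$, however large $\max\nu$ is. The proofs also apply to the equation $\dt\vp=\dive(b(\vp)\nabla\mu)$ without flow. One omits $q$ and $\pi$, and takes $A=b$, $f_\zeta=0$ and $a_\zeta(v,z)=(b(\zeta)\nabla v,\nabla z)$. Theorems \ref{T1} and \ref{T2} then hold in three dimensions if $\max b/\min b<31+8\sqrt{15}$.
\end{remark}

\begin{remark}
For $d=3$, three questions are not answered here: global regularity when \eqref{contrast} fails, uniqueness for data in $\K\setminus\DD$, and the strict separation of $\vp$ from $\pm1$.
\end{remark}

\end{document}
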